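\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\splus#1{\stackrel{#1}+}
\def\1{{\bf 1}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}
\title{Sharp lower bounds for generalized restricted sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $A$, $B$ and $S$ be non-empty subsets of a finite group $G$, and let $p(G)$ be the smallest prime dividing $|G|$. We prove that the set
$$
A\splus{S}B=\{a+b:\,a\in A,\ b\in B,\ a-b\notin S\}
$$
satisfies
$$
|A\splus{S}B|\geq\min\{|A|+|B|-2|S|-1,p(G)\}.
$$
This improves a theorem of Du and Pan, in which the loss is $3|S|$, and is best possible when $S$ is unrestricted. If $|S|<p(G)$ and $G$ is abelian, or more generally nilpotent, we obtain the sharp bound
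$$
|A\splus{S}B|\geq\min\{|A|+|B|-|S|-2,p(G)\}
$$
whenever $|G|$ has at most one prime factor below an absolute constant, and also whenever $|A|$ or $|B|$ exceeds an absolute constant.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group and let $p(G)$ be the smallest prime dividing $|G|$, with $p(G)=\infty$ if $G$ is trivial. We write $G$ additively even when it is not commutative, and $a-b$ means $a+(-b)$. If $G$ is abelian and $A,B\subseteq G$ are non-empty, then the sumset $A+B=\{a+b:\,a\in A,\ b\in B\}$ satisfies
\begin{equation}\label{CD}
|A+B|\geq\min\{|A|+|B|-1,p(G)\}.
\end{equation}
This is the Cauchy--Davenport theorem when $|G|$ is prime, and follows from Kneser's theorem in general (see \cite{Na96}).

The Erd\H os--Heilbronn problem asks what is lost when the pairs with $a=b$ are discarded. The answer is
\begin{equation}\label{EH}
|\{a+b:\,a\in A,\ b\in B,\ a\neq b\}|\geq\min\{|A|+|B|-3,p(G)\}.
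\end{equation}
For groups of prime order this is due to Dias da Silva and Hamidoune \cite{DH94} when $A=B$, and to Alon, Nathanson and Ruzsa \cite{ANR95} in general. K\'arolyi \cite{Ka04} settled the case $A=B$ in abelian groups, and Balister and Wheeler \cite{BW09} proved (\ref{EH}) for all finite groups. Refinements can be found in \cite{DP17} and in Wang's recent work on conjectures of Lev \cite{Wa26}.

One may forbid a whole set $S$ of differences and study the generalized restricted sumset
$$
A\splus{S}B:=\{a+b:\,a\in A,\ b\in B,\ a-b\notin S\}.
$$
When $G$ is the additive group of a finite field of odd characteristic and $|S|<p(G)$, Pan and Sun \cite{PS02} obtained
\begin{equation}\label{PS}
|A\splus{S}B|\geq\min\{|A|+|B|-|S|-2,p(G)\}.
\end{equation}
For cyclic groups of prime power order they had the loss $2|S|+1$ in place of $|S|+2$ \cite[Remark 1.3]{PS06}. For arbitrary finite abelian groups, the best results known to us are those of Du and Pan \cite{DP23}. Their main theorem is
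\begin{equation}\label{DP}
|A\splus{S}B|\geq\min\{|A|+|B|-3|S|,p(G)\},
\end{equation}
and they outline an extension of it to all finite groups. They also prove (\ref{PS}) for abelian $G$ under the hypothesis $\min\{|A|,|B|\}\geq9|S|^2-5|S|-3$.

Our first result is the optimal form of (\ref{DP}).

\begin{theorem}\label{T1}
For any non-empty subsets $A$, $B$ and $S$ of a finite group $G$,
\begin{equation}\label{main1}
|A\splus{S}B|\geq\min\{|A|+|B|-2|S|-1,p(G)\}.
\end{equation}
\end{theorem}

The coefficient $2$ cannot be lowered, whatever the value of $p(G)$, because $A\splus{S}B$ is empty when $A=B=S$ is a subgroup. Equality holds in (\ref{main1}) for $A=B=G=\Z_2^k$ and $S=G\setminus\{0\}$.

When $|S|<p(G)$, the set $S$ contains no non-trivial subgroup and one expects (\ref{PS}). We prove this apart from a bounded range of the parameters.

\begin{theorem}\label{T2}
There is an absolute constant $M\geq2$ with the following property. Let $A$, $B$ and $S$ be non-empty subsets of a finite nilpotent group $G$ with $|S|<p(G)$. Then
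$$
|A\splus{S}B|\geq\min\{|A|+|B|-|S|-2,p(G)\}
$$
in each of the following cases:

\medskip\noindent{\rm(1)} at most one prime $q\leq M$ divides $|G|$;

\medskip\noindent{\rm(2)} $\max\{|A|,|B|\}\geq2M$.
\end{theorem}

Case (1) contains all $p$-groups, for every prime $p$, and all nilpotent groups with $p(G)>M$. Case (2) replaces the threshold $9|S|^2-5|S|-3$ by a constant, which only one of the two sets has to reach. For every nilpotent group, the loss is therefore $|S|+O(1)$.

\begin{corollary}\label{C1}
For any non-empty subsets $A$, $B$ and $S$ of a finite nilpotent group $G$ with $|S|<p(G)$,
$$
|A\splus{S}B|\geq\min\{|A|+|B|-|S|-M,p(G)\}.
$$
\end{corollary}

The bound in Theorem \ref{T2} is attained for every value $s$ of $|S|$. Indeed, in $\Z_p$ with $p>2s$, take
$$
A=\{0,1\},\qquad B=\{0,1,\ldots,2s-1\},\qquad S=\{0,-2,\ldots,-2(s-1)\}.
$$
Then $A\splus{S}B=\{1,3,\ldots,2s-1\}$.

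Our constant $M$ is effective, but enormous. We expect that conditions (1) and (2) can be dropped, but we have not proved this. The open case is that in which $|A|,|B|<2M$ and $|G|$ has two distinct prime factors not exceeding $M$.

As in \cite{Ka04,BW09,DP23}, we split the sets along the cosets of a normal subgroup. We then regard the sizes of the pieces as multiplicities, and apply the polynomial method in the multiset form of K\'os and R\'onyai \cite{KR12}. This gives Theorem \ref{T1} in Section 2, and Theorem \ref{T2} for $p$-groups in Section 3. When several primes divide $|G|$, the characteristic has to change during the induction. Section 4 achieves this by scaling and rounding the multiplicities.

\section{Proof of Theorem \ref{T1}}

A \emph{weight} on a finite set is a function $\alpha$ with non-negative integer values, and $|\alpha|$ denotes the sum of its values. We write $\1_X$ for the indicator function of $X$.

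Let $R$ be a commutative ring and $\lambda\in R$. We call a quadruple $(a,b,c,s)$ of non-negative integers \emph{$(R,\lambda)$-admissible} if
$$
(u+v)^c(u-\lambda v)^s\in(u^a,v^b)\qquad\text{in }R[u,v].
$$
This holds automatically if $ab=0$ or $c+s\geq a+b-1$. In Lemmas \ref{local}--\ref{two}, $\F$ is a finite field of characteristic $p$ and $\lambda\in\F\setminus\{0,-1\}$.

The first lemma is an instance of the Nullstellensatz for multisets \cite{KR12}.

\begin{lemma}\label{local}
Let $\alpha,\beta,\gamma,\sigma$ be weights on $\F$. If
$$
\big(\alpha(x),\beta(y),\gamma(x+y),\sigma(x-\lambda y)\big)
$$
is $(\F,\lambda)$-admissible for all $x,y\in\F$, then so is $(|\alpha|,|\beta|,|\gamma|,|\sigma|)$.
\end{lemma}
\begin{proof}
Put $P=\prod_x(u-x)^{\alpha(x)}$, $Q=\prod_y(v-y)^{\beta(y)}$ and
$$
F=\prod_{z\in\F}(u+v-z)^{\gamma(z)}(u-\lambda v-z)^{\sigma(z)}.
$$
By the Chinese remainder theorem in each variable,
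$$
\F[u,v]/(P,Q)\cong\prod_{x,y\in\F}\F[u,v]/\big((u-x)^{\alpha(x)},(v-y)^{\beta(y)}\big).
$$
The polynomial $F$ is divisible by
$$
\big((u-x)+(v-y)\big)^{\gamma(x+y)}\big((u-x)-\lambda(v-y)\big)^{\sigma(x-\lambda y)},
$$
so it vanishes in the factor indexed by $(x,y)$. Hence $F\in(P,Q)$.

The monomials $u^iv^j$ with $i<|\alpha|$ and $j<|\beta|$ form a basis modulo $(P,Q)$. Every other monomial reduces to a combination of basis monomials of smaller total degree. Therefore no basis monomial occurs in the homogeneous part of $F$ of highest degree, which is $(u+v)^{|\gamma|}(u-\lambda v)^{|\sigma|}$.
\end{proof}

For $s<p$, the next lemma is essentially the coefficient estimate behind the theorem of Pan and Sun \cite{PS02}. We need it for all $s$.

\begin{lemma}\label{gap}
Let $(a,b,c,s)$ be $(\F,\lambda)$-admissible, with $a,b\geq1$ and $c<p$. Then either $c+s\geq a+b-2$ or $b\leq p\lfloor s/p\rfloor$. In particular, $c+s\geq a+b-2$ if $s<p$.
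\end{lemma}
\begin{proof}
Let $e=c+s-b$ and $\phi(z)=(z+1)^c(z-\lambda)^s=\sum_i\phi_iz^i$. Admissibility means that $\phi_i=0$ for $e<i<a$. Since $\phi_0\neq0$, we have $e\geq0$.

Assume that $a\geq e+3$, and put $\psi=\sum_{i\leq e}\phi_iz^i$. Then $\psi\neq0$ and $z^{e+3}$ divides $\phi-\psi$. The operator
$$
D=(z+1)(z-\lambda)\frac{d}{dz}-c(z-\lambda)-s(z+1)
$$
annihilates $\phi$. Thus $D\psi=-D(\phi-\psi)$ has degree at most $e+1$ and is divisible by $z^{e+2}$, so $D\psi=0$.

Let $k$ and $l$ be the orders of vanishing of $\psi$ at $-1$ and $\lambda$. The lowest terms of $D\psi$ at these two points show that $k\equiv c$ and $l\equiv s\pmod p$. Hence
$$
e\geq k+l\geq c+s-p\lfloor s/p\rfloor,
$$
which is the second alternative.
\end{proof}

\begin{lemma}\label{rows}
Let $\emptyset\neq X\subseteq\F$, and let $w,\gamma,\sigma$ be weights on $\F$ with $w\neq0$ and $|\gamma|<p$. If $\gamma(x+y)+\sigma(x-\lambda y)\geq w(y)$ for all $x\in X$ and $y\in\F$, then
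$$
|\gamma|+|\sigma|-|w|\geq\min\{|X|-2,|\gamma|\}.
$$
\end{lemma}
\begin{proof}
Apply Lemma \ref{local} to $\1_X,w,\gamma,\sigma$, and then Lemma \ref{gap}.
\end{proof}

The following lemma is the inductive step for Theorem \ref{T1}.

\begin{lemma}\label{two}
Let $\alpha,\beta,\gamma,\sigma$ be weights on $\F$ with $\alpha,\beta\neq0$ and $|\gamma|<p$. Suppose that for all $x\in\supp\alpha$ and $y\in\supp\beta$,
\begin{align}
\gamma(x+y)+\sigma(x-\lambda y)&\geq\max\{\alpha(x),\beta(y)\},\label{h1}\\
\gamma(x+y)+2\sigma(x-\lambda y)&\geq\alpha(x)+\beta(y)-1.\label{h2}
\end{align}
Then $|\gamma|+2|\sigma|\geq|\alpha|+|\beta|-1$.
\end{lemma}
\begin{proof}
Write $c=|\gamma|$, $s=|\sigma|$, $Y=\supp\beta$, $m=|\supp\alpha|$ and $n=|Y|$. We may exchange $\alpha$ and $\beta$, replacing $\lambda$ by $\lambda^{-1}$ and $\sigma(z)$ by $\sigma(-\lambda z)$. So assume that $m\leq n$.

Summing (\ref{h1}) over $x$ for a fixed $y$ gives $c+s\geq|\alpha|$. By (\ref{h1}) and Lemma \ref{rows},
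\begin{equation}\label{first}
c+s\geq|\beta|+\min\{m-2,c\}.
\end{equation}
If $m>c$, then $s\geq|\beta|-1$, and adding $c+s\geq|\alpha|$ finishes the proof. From now on let $m\leq c$.

Put
$$
K=\max\alpha,\qquad X=\{x:\,\alpha(x)=K\},\qquad k=|X|,\qquad w=\beta+(K-1)\1_Y.
$$
Since $|\alpha|\leq(K-1)m+k\leq(K-1)n+k$, it suffices to show that
\begin{equation}\label{goal}
c+2s\geq|w|+k-1.
\end{equation}
By (\ref{h2}),
\begin{equation}\label{h3}
\gamma(x+y)+2\sigma(x-\lambda y)\geq w(y)\qquad(x\in X,\ y\in\F).
\end{equation}

\medskip\noindent(I) $\gamma$ is positive on $X+Y$.\medskip

Here $|X+Y|\leq c<p$, so $|X+Y|\geq k+n-1$ by (\ref{CD}). Fix $x\in X$ and sum (\ref{h3}) over $y\in Y$. This sum omits at least $k-1$ points of $\supp\gamma$, and (\ref{goal}) follows.

\medskip\noindent(II) $\gamma(x_0+y_0)=0$ for some $x_0\in X$ and $y_0\in Y$.\medskip

By (\ref{h1}),
\begin{equation}\label{strict}
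\sigma(x_0-\lambda y_0)\geq\max\{K,\beta(y_0)\}>w(y_0)/2.
\end{equation}
In particular $s\geq1$. If $K=1$, then $w=\beta$ and $k=m$, so (\ref{goal}) follows from (\ref{first}).

Let $K\geq2$, and put
$$
\gamma_1=\lceil\gamma/2\rceil,\qquad\gamma_2=\lfloor\gamma/2\rfloor,\qquad w_1=\lceil w/2\rceil,\qquad w_2=\lfloor w/2\rfloor.
$$
Both $w_1$ and $w_2$ are non-zero. Halving (\ref{h3}) and rounding, we get
$$
\gamma_i(x+y)+\sigma(x-\lambda y)\geq w_i(y)\qquad(x\in X,\ y\in\F,\ i=1,2).
$$
By Lemma \ref{rows}, the numbers $e_i=|\gamma_i|+s-|w_i|$ satisfy $e_i\geq\min\{k-2,|\gamma_i|\}$. Moreover $e_2\geq1$, as one sees by summing over $y$ with $x=x_0$ and using (\ref{strict}).

If $|\gamma_1|\geq k-2$, then $e_1+e_2\geq k-1$. Otherwise $|\gamma_2|\leq|\gamma_1|<k-2$, and $e_1+e_2\geq c\geq m\geq k$. Since $e_1+e_2=c+2s-|w|$, we obtain (\ref{goal}).
\end{proof}

For non-commutative groups the induction requires an automorphism, as in \cite{BW09,DP23}. We use the following consequence of the Feit--Thompson theorem.

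\begin{lemma}[{\cite[Theorem 3.2]{BW09}}]\label{BW}
Let $G$ be a non-trivial group of odd order, and let $\tau$ be an automorphism of $G$. Then there are a finite field $\F$, an element $\lambda\in\F\setminus\{0\}$ and a surjective homomorphism $\chi:G\to(\F,+)$ such that $\chi(\tau(g))=\lambda\chi(g)$ for all $g\in G$.
\end{lemma}

Theorem \ref{T1} is the case $\tau=\mathrm{id}$, $C=A\splus{S}B$ of the next result, which also improves the version of (\ref{DP}) with an automorphism stated in \cite{DP23}.

\begin{theorem}\label{T3}
Let $\tau$ be an automorphism of odd order of a finite group $G$. Let $A,B,C,S\subseteq G$, with $A,B$ non-empty and $|C|<p(G)$. Suppose that $a+b\in C$ or $a-\tau(b)\in S$ for every $(a,b)\in A\times B$. Then
$$
|C|+2|S|\geq|A|+|B|-1.
$$
\end{theorem}
\begin{proof}
Fixing one of $a,b$ and varying the other, we see that
\begin{equation}\label{trivial}
|C|+|S|\geq\max\{|A|,|B|\}.
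\end{equation}
This proves the theorem when $|C|\leq1$, and hence when $G$ is trivial or has even order. For odd $|G|>1$ we use induction on $|G|$.

Take $\F,\lambda,\chi$ from Lemma \ref{BW} and put $H=\ker\chi$. The characteristic of $\F$ is odd and at least $p(G)$. Since $\lambda$ has odd order, $\lambda\neq-1$. Let $\alpha,\beta,\gamma,\sigma$ count the elements of $A,B,C,S$ in the fibres of $\chi$.

Let $x=\chi(a_0)$ and $y=\chi(b_0)$, where $a_0\in A$ and $b_0\in B$. Define an automorphism of $H$ by $\tau'(h)=\tau(-b_0+h+b_0)$. It has odd order, because $\tau$ and the inner automorphisms of $G$ generate a group of odd order. For $g,h\in H$,
\begin{align*}
(a_0+g)+(h+b_0)&=a_0+(g+h)+b_0,\\
(a_0+g)-\tau(h+b_0)&=a_0+(g-\tau'(h))-\tau(b_0).
\end{align*}
Thus the intersections of $H$ with
$$
-a_0+A,\qquad B-b_0,\qquad -a_0+C-b_0,\qquad -a_0+S+\tau(b_0)
$$
satisfy the hypotheses of the theorem for $H$ and $\tau'$. Their sizes are $\alpha(x)$, $\beta(y)$, $\gamma(x+y)$ and $\sigma(x-\lambda y)$. So (\ref{trivial}) gives (\ref{h1}), and the induction hypothesis gives (\ref{h2}). Lemma \ref{two} completes the proof.
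\end{proof}

\section{Proof of Theorem \ref{T2} for $p$-groups}

If $|G|$ is even, then $|S|<p(G)$ means $|S|=1$, and (\ref{PS}) coincides with (\ref{main1}). So all groups below have odd order. We also fix $\lambda=1$ and write $R$-admissible for $(R,1)$-admissible.

An \emph{$R$-cover} on $G$ is a quadruple $(\alpha,\beta,\gamma,\sigma)$ of weights on $G$, with $\alpha,\beta\neq0$, such that
$$
\big(\alpha(x),\beta(y),\gamma(x+y),\sigma(x-y)\big)
$$
is $R$-admissible for all $x,y\in G$. A $\Z$-cover is an $\F_q$-cover for every prime $q$. If $C=A\splus{S}B$, then $(\1_A,\1_B,\1_C,\1_S)$ is a $\Z$-cover.

We call a non-trivial group $G$ \emph{good} if
\begin{equation}\label{good}
|\gamma|+|\sigma|\geq|\alpha|+|\beta|-2
\end{equation}
for every $\Z$-cover on $G$ with $|\gamma|,|\sigma|<p(G)$. In a good group, (\ref{PS}) holds whenever $|S|<p(G)$.

The \emph{image} of a weight in a quotient $G/H$ is obtained by summing it over each coset of $H$. It has the same total as the original weight.

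\begin{lemma}\label{push}
Let $H$ be the Sylow $q$-subgroup of a nilpotent group $G$. Then the image of an $\F_q$-cover on $G$ is an $\F_q$-cover on $G/H$.
\end{lemma}
\begin{proof}
One passes from $G$ to $G/H$ by repeatedly factoring out a central subgroup of order $q$. So it suffices to treat one such subgroup $Z$, which we identify with $\F_q$. Fix $x,y\in G$. For $z,z'\in Z$,
$$
(x+z)\pm(y+z')=(x\pm y)+(z\pm z').
$$
Hence the weights $\alpha(x+z)$, $\beta(y+z)$, $\gamma(x+y+z)$ and $\sigma(x-y+z)$, as functions of $z\in Z$, satisfy the hypothesis of Lemma \ref{local}. Their totals therefore form an $\F_q$-admissible quadruple, as required.
\end{proof}

\begin{proposition}\label{pgroup}
Every non-trivial $p$-group of odd order is good.
\end{proposition}
\begin{proof}
By Lemma \ref{push} with $H=G$, the quadruple $(|\alpha|,|\beta|,|\gamma|,|\sigma|)$ is $\F_p$-admissible for any $\Z$-cover. Now apply Lemma \ref{gap}.
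\end{proof}

\section{Proof of Theorem \ref{T2}}

Lemma \ref{push} removes one prime from $|G|$, but it turns a $\Z$-cover into an $\F_q$-cover. We first examine the difference between the two notions.

\begin{lemma}\label{tight}
Let $q$ be an odd prime, and let $(a,b,c,s)$ be $\F_q$-admissible with $a,b\geq1$ and $c,s<q$. Then $c+s\geq a+b-2$, and the following hold.

\medskip\noindent{\rm(1)} If $c+s=a+b-2$, then $a,b\geq2$ and $c,s\geq1$.

\medskip\noindent{\rm(2)} Let $c+s=a+b-2$. If $2\in\{a,b\}$, then $c=s$. If $3\in\{a,b\}$, then $(c-s)^2\equiv c+s\pmod q$, which leaves at most two values of $c$ for given $a$ and $b$.

\medskip\noindent{\rm(3)} If $(a,b,c,s)$ is not $\Z$-admissible, then $a,b\geq3$ and $a+b>\log_2q$.
\end{lemma}
\begin{proof}
The inequality comes from Lemma \ref{gap}. If it is strict, the quadruple is $\Z$-admissible. So let $c+s=a+b-2$, and let $\kappa\in\Z$ be the coefficient of $u^{a-1}v^{b-1}$ in $(u+v)^c(u-v)^s$. Then $q\mid\kappa$, and $\Z$-admissibility means that $\kappa=0$. Exchanging $a$ and $b$ changes at most the sign of $\kappa$.

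If $b=1$, then $\kappa=1$. If $cs=0$, then $\kappa=\pm\binom{c+s}{a-1}$ with $c+s<q$. Both contradict $q\mid\kappa$, which proves (1).

If $b=2$, then $\kappa=c-s$, and $|c-s|<q$ forces $\kappa=0$. If $b=3$, then $2\kappa=(c-s)^2-(c+s)$. This proves (2).

Finally, if $\kappa\neq0$, then $a,b\geq3$ by the above, and $q\leq|\kappa|\leq2^{a+b-2}$.
\end{proof}

Thus an $\F_q$-cover which is not a $\Z$-cover has large multiplicities when $q$ is large. The next lemma uses large multiplicities to gain the term $|X|-2$ several times. We write $\langle t\rangle_r$ for the least non-negative residue of $t$ modulo $r$.

\begin{lemma}\label{round}
Let $G$ be good, and let $\gamma,\sigma$ be weights on $G$ with $|\gamma|,|\sigma|<p(G)$. Let $X,Y\subseteq G$ be non-empty, and let $w:Y\to\Z$ satisfy
\begin{equation}\label{cover}
\gamma(x+y)+\sigma(x-y)\geq w(y)\qquad(x\in X,\ y\in Y).
\end{equation}
Put $\Delta=|\gamma|+|\sigma|-\sum_{y\in Y}w(y)$, and let $r$ be a positive integer with $2r\leq\max w$.

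\medskip\noindent{\rm(1)} For every integer $t$,
$$
\Delta\geq r(|X|-2)-\sum_{y\in Y}\langle w(y)+t\rangle_r.
$$

\noindent{\rm(2)} Suppose that for each $y\in Y$, the values $\gamma(x+y)$ at those $x\in X$ which give equality in {\rm(\ref{cover})} lie in at most $h$ residue classes modulo $r$. Then
$$
\Delta\geq r(|X|-2)-\Big(\frac{r-3}{2}+\frac hr\Big)|Y|.
$$
Since $h=r$ is always allowed, we have in all cases
\begin{equation}\label{crude}
\Delta\geq r\big(|X|-2-|Y|/2\big).
\end{equation}
\end{lemma}
\begin{proof}
For $0\leq i,j<r$, put
$$
\gamma_i=\Big\lfloor\frac{\gamma+i}{r}\Big\rfloor,\qquad
\sigma_j=\Big\lfloor\frac{\sigma+j}{r}\Big\rfloor,\qquad
w_{ij}(y)=\min_{x\in X}\big(\gamma_i(x+y)+\sigma_j(x-y)\big)
$$
for $y\in Y$, and let $w_{ij}=0$ outside $Y$. Then $\sum_i\gamma_i=\gamma$ and $\sum_j\sigma_j=\sigma$. By (\ref{cover}),
\begin{equation}\label{rw}
rw_{ij}(y)\geq w(y)+i+j-2(r-1)\qquad(y\in Y),
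\end{equation}
and consequently
\begin{equation}\label{wij}
w_{ij}(y)\geq\Big\lfloor\frac{w(y)+i+j+1}{r}\Big\rfloor-1\qquad(y\in Y).
\end{equation}
As $\max w\geq2r$, no $w_{ij}$ vanishes identically. So $(\1_X,w_{ij},\gamma_i,\sigma_j)$ is a $\Z$-cover, and since $G$ is good,
\begin{equation}\label{piece}
|\gamma_i|+|\sigma_j|\geq|X|-2+|w_{ij}|.
\end{equation}

For (1), consider the $r$ pairs $(i,j)$ with $i+j+1\equiv t\pmod r$. Each $i$ and each $j$ occurs once, so the numbers $i+j+1$ add up to $r^2$. The sum of the right side of (\ref{wij}) over these pairs is therefore $w(y)-\langle w(y)+t\rangle_r$. Summing (\ref{piece}) over the same pairs gives (1).

For (2), fix $y\in Y$. Equality in (\ref{rw}) requires an $x\in X$ with equality in (\ref{cover}) and
$$
\gamma(x+y)+i\equiv\sigma(x-y)+j\equiv-1\pmod r.
$$
This can happen for at most $h$ pairs $(i,j)$. For all other pairs, (\ref{wij}) holds with $w(y)+1$ in place of $w(y)$. Hence
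$$
\sum_{i,j}w_{ij}(y)\geq\sum_{i,j}\Big\lfloor\frac{w(y)+i+j+2}{r}\Big\rfloor-r^2-h
=r\Big(w(y)-\frac{r-3}{2}\Big)-h.
$$
Now sum (\ref{piece}) over all $r^2$ pairs and divide by $r$.
\end{proof}

\begin{proposition}\label{change}
There is an absolute constant $M$ with the following property. If $G$ is good and $q>\max\{M,p(G)\}$ is prime, then every $\F_q$-cover on $G$ with $|\gamma|,|\sigma|<p(G)$ satisfies {\rm(\ref{good})}.
\end{proposition}
\begin{proof}
Suppose that $(\alpha,\beta,\gamma,\sigma)$ is a counterexample, so that
\begin{equation}\label{e}
e:=|\gamma|+|\sigma|-|\beta|\leq|\alpha|-3.
\end{equation}
Put $K=\max\alpha$, $L=\max\beta$ and
$$
X_k=\{x:\,\alpha(x)\geq k\},\qquad m_k=|X_k|,\qquad m=m_1,\qquad Y=\supp\beta,\qquad n=|Y|.
$$
Since $G$ is good, our cover is not a $\Z$-cover. By Lemma \ref{tight}(3),
$$
K,L\geq3\qquad\text{and}\qquad K+L>\log_2M.
$$
So we may take $K+L$ to be larger than any given absolute constant.

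We may also assume that $m\leq n$. For abelian $G$, exchange $\alpha$ with $\beta$ and replace $\sigma(z)$ by $\sigma(-z)$. In general, admissibility is symmetric in $a$ and $b$, so Lemma \ref{round} and the argument below remain valid with the roles of $x$ and $y$ interchanged.

By Lemma \ref{tight},
\begin{equation}\label{point}
\gamma(x+y)+\sigma(x-y)\geq\alpha(x)+\beta(y)-2\qquad(x\in X_1,\ y\in Y).
\end{equation}
The two terms on the left cannot both vanish, and the inequality is strict if one of them does. For fixed $x$, the sum of the left side over all $y\in G$ is $|\gamma|+|\sigma|$. Hence, with $\triangle$ denoting the symmetric difference,
\begin{equation}\label{row}
e\geq(\alpha(x)-2)n+|(x+Y)\triangle\supp\gamma|+|(x-Y)\triangle\supp\sigma|
\end{equation}
for every $x\in X_1$. In particular $|\alpha|>e\geq(K-2)m$, so
\begin{equation}\label{flat}
\sum_{x\in X_1}(K-\alpha(x))<2m.
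\end{equation}

By (\ref{point}), the quadruple $(\1_{X_K},\beta+(K-2)\1_Y,\gamma,\sigma)$ is a $\Z$-cover. Thus $e\geq(K-2)n+m_K-2$. Comparing this with (\ref{e}), we get
\begin{equation}\label{nm}
(K-2)n<m_1+\cdots+m_{K-1}\leq(K-1)m.
\end{equation}
In particular $n<2m$. Note also that $e<Km\leq Kn$. We distinguish four cases.

\medskip\noindent(I) $m\leq2$.\medskip

If $m=1$, then (\ref{row}) gives $e\geq K-2=|\alpha|-2$, contrary to (\ref{e}).

Let $X_1=\{x,x'\}$, so that $n\in\{2,3\}$. Since $K+L-2\leq|\gamma|+|\sigma|<2p(G)$, we have $n<p(G)$. So neither $Y$ nor $-Y$ is a union of cosets of a non-trivial subgroup, and
$$
|(x+Y)\triangle(x'+Y)|\geq2,\qquad|(x-Y)\triangle(x'-Y)|\geq2.
$$
Add (\ref{row}) for $x$ and $x'$, and use the triangle inequality. As $|\alpha|\geq4$, this gives
$$
2e\geq(|\alpha|-4)n+4\geq2|\alpha|-4,
$$
again contrary to (\ref{e}).

\medskip\noindent(II) $3\leq m<1000$.\medskip

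Let $K_0$ be the least value of $\alpha$ on $X_1$. By (\ref{flat}), $K_0>K-2m$. We apply Lemma \ref{round} with $X=X_1$ and $w=\beta+K_0-2$, which is non-negative on $Y$. Here
\begin{equation}\label{bounded}
\Delta=e-(K_0-2)n<(2m+2)n,
\end{equation}
while $T:=\max w\geq K+L-2000$ is as large as we please.

Put $J=(8n)^n$. By Dirichlet's approximation theorem, there are integers $1\leq j\leq J$ and $k_y$ such that
$$
\Big|\frac{2jw(y)}{T}-k_y\Big|\leq\frac1{8n}\qquad(y\in Y).
$$
Then $0\leq k_y\leq2J$. Let
$$
\rho=\frac{T}{2j},\qquad r=\lfloor\rho\rfloor,\qquad t=\Big\lceil\frac{\rho}{8n}\Big\rceil+2J.
$$
We have $1\leq r\leq T/2$ and $|w(y)-rk_y|\leq t$, whence $\langle w(y)+t\rangle_r\leq2t$. Since $m\geq3$, Lemma \ref{round}(1) gives
$$
\Delta\geq r-2nt\geq\frac{3T}{8J}-1-2n(2J+1).
$$
As $m$, $n$ and $J$ are bounded by absolute constants, this contradicts (\ref{bounded}) when $M$ is large enough.

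\medskip\noindent(III) $m\geq1000$ and $K\geq4$.\medskip

By (\ref{nm}), $n<1.5m$. By (\ref{flat}), the set $X=\{x\in X_1:\,\alpha(x)\geq K-9\}$ has more than $0.8m$ elements. Apply (\ref{crude}) with this $X$, with $w=\beta+K-11$ and with $r=1000$. We get
$$
\Delta\geq1000(0.8m-2-0.75m)\geq48m.
$$
But $\Delta=e-(K-11)n<11n<17m$, a contradiction.

\medskip\noindent(IV) $m\geq1000$ and $K=3$.\medskip

Now $L$ is large, and (\ref{e}) and (\ref{nm}) give
\begin{equation}\label{K3}
e\leq2m+m_3-3,\qquad n<m+m_2.
\end{equation}
We use Lemma \ref{round} three times.

First take $X=X_1$, $w=\beta$ and $r=1000$. Condition (\ref{cover}) holds because (\ref{point}) is strict when $\alpha(x)=1$. By (\ref{crude}),
$$
3m>e\geq1000(m-2-n/2).
$$
Hence $n>1.99m$, and so $m_2>0.99m$ by (\ref{K3}).

Next take $X=X_2$, $w=\beta$ and $r=10$. Equality in (\ref{cover}) forces $\alpha(x)=2$, and then $\gamma(x+y)=\beta(y)/2$ by Lemma \ref{tight}(2). So we may take $h=1$, and
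$$
e\geq10(m_2-2)-3.6n>9.9m-0.02m-7.2m=2.68m.
$$
By (\ref{K3}), it follows that $m_3>0.68m$.

Finally take $X=X_3$, $w=\beta+1$ and $r=3$. By Lemma \ref{tight}(2) we may take $h=2$, so
$$
e-n\geq3(m_3-2)-\frac{2n}{3}.
$$
Together with (\ref{K3}), this gives
$$
2m_3\leq2m+3-\frac n3<1.34m,
$$
which contradicts $m_3>0.68m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $M$ be as in Proposition \ref{change}. As noted in Section 3, we may assume that $|G|$ is odd. The trivial group needs no argument.

We show that every non-trivial nilpotent group $G$ of odd order satisfying (1) is good, by induction on the number of primes dividing $|G|$. If there is only one, this is Proposition \ref{pgroup}. Otherwise let $q$ be the largest, and let $H$ be the Sylow $q$-subgroup of $G$. Then $q>M$ and $p(G/H)=p(G)<q$, and $G/H$ is good by the induction hypothesis.

Consider a $\Z$-cover on $G$ with $|\gamma|,|\sigma|<p(G)$. By Lemma \ref{push}, its image is an $\F_q$-cover on $G/H$ with the same four totals. Proposition \ref{change} gives (\ref{good}). Thus $G$ is good, and case (1) is proved.

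In case (2) we may now assume that $p(G)\leq M$. Then (\ref{trivial}) gives
$$
|A\splus{S}B|\geq2M-|S|>p(G).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
If $p(G)>M$, apply Theorem \ref{T2}. Otherwise $2|S|+1\leq|S|+M$, and Theorem \ref{T1} applies.
\end{proof}

\end{document}
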